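\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sS}{\mathsf S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\qb}{\genfrac[]{0pt}{}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[$q$-deformed GUE: moments of arbitrary order]{$q$-deformed Gaussian unitary ensemble:\\ all genera and moments of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Forrester and Oh found the first two terms of the $1/N^2$ expansion of the $2p$-th spectral moment of the $q$-deformed GUE, for $q=e^{-\lambda/N}$ with $p$ and $\lambda$ fixed. We give every term and show that the series converges exactly when $p\lambda<\pi N$. Its leading term is accurate exactly when $p=o(N^{2/3})$ if $\lambda<\log2$, and exactly when $p=o(N)$ if $\lambda\ge\log 2$. To pass these thresholds we deform the incomplete beta function. This gives an expansion to all orders in $1/N$ whose relative error is uniform in both $p$ and $\lambda$. For non-integer $p>-1/2$ the genus expansion acquires a second series, which alternates with $N$.
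\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral moments of the GUE}
The $2p$-th spectral moment of the $N\times N$ Gaussian unitary ensemble (GUE) is a polynomial in $N$ whose coefficients count one-face maps by genus \cite{HZ}. The genus one term is about $p^3/(12N^2)$ times the genus zero term. Moments of order $p\asymp N^{2/3}$ therefore involve all genera, and they detect the edge of the spectrum \cite{So}. We study the corresponding questions for the $q$-deformed ensemble, where the genus expansion does not terminate.

\subsection{Discrete $q$-deformed GUE}
Let $0<q<1$ and $(a;q)_n=\prod_{l=0}^{n-1}(1-aq^l)$. The ensemble consists of $N$ points of the lattice $\{\pm q^k:k\ge0\}$, with probability proportional to
\[
\prod_{j<k}(x_j-x_k)^2\prod_{j=1}^N|x_j|\,(q^2x_j^2;q^2)_\infty .
\]
Let $\psi_n$ be the discrete $q$-Hermite polynomial of degree $n$ multiplied by the square root of the weight, normalised in $\ell^2$ of the lattice. The site $q^k$ is occupied with probability $\varrho_N(k)=\sum_{n<N}\psi_n(q^k)^2$. The spectral moments are
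\begin{equation}\label{moments}
m_{N,2p}=\mathbb E\sum_{j=1}^N|x_j|^{2p}=\sum_{n<N}\mathfrak m_{2p,n},\qquad
\mathfrak m_{2p,n}=2\sum_{k\ge0}\psi_n(q^k)^2q^{2pk}.
\end{equation}
They are finite for $p>-1/2$. For integers $p\ge1$ one has \cite[Theorem 2.1(ii)]{BFO}, following \cite{Ve,FLSY},
\begin{equation}\label{alt}
\mathfrak m_{2p,n}=(q;q^2)_p\sum_{k=0}^p(-1)^kq^{k(k-1)}\qb{n+2p-2k}{2p}_q\qb{p}{k}_{q^2}.
\end{equation}
Throughout we write
\[
q=e^{-\hbar},\qquad \lambda=N\hbar,\qquad s=e^{-\lambda},\qquad \tau=p\hbar,\qquad t=q^{2p},
\]
and
\[
\sS(x)=\frac{\sinh(x/2)}{x/2},\qquad r(\mu)=\frac1{e^\mu-1}.
\]
We shall also need the regularised incomplete beta function
\begin{equation}\label{beta}
I(\lambda)=I_{1-e^{-\lambda}}(p+1,p)=\int_0^\lambda D(\mu)\,d\mu,\qquad
D(\mu)=\frac{\Gamma(2p+1)}{\Gamma(p)\Gamma(p+1)}e^{-p\mu}(1-e^{-\mu})^p .
\end{equation}

\subsection{Objectives and previous literature}
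Our starting point is the theorem of Byun, Forrester and Oh \cite[Theorem 2.3]{BFO}. For a fixed integer $p\geq1$ and fixed $\lambda$ it states that
\begin{equation}\label{BFO}
q^pm_{N,2p}=\cM_{2p,0}N+\cM_{2p,1}N^{-1}+O(N^{-3}),\qquad \cM_{2p,0}=\frac{I(\lambda)}{\lambda p},
\end{equation}
with an explicit $\cM_{2p,1}$. They deduced that the limiting density changes shape at $\lambda=\log2$.

The generating function of the moments with respect to $N$ was factorised by Morozov, Popolitov and Shakirov \cite{MPS}; see also \cite{FLSY,Co}. The existence of an expansion in powers of $1/N^2$ at fixed $p$ can be read off from that formula, and the leading term was first obtained this way in \cite{FLSY}. The two-term expansion has since been extended to the Al-Salam--Carlitz weight \cite{BJO}. The little $q$-Laguerre weight is treated in \cite{BJM}, and a semiclassical approach through $q$-difference equations appears in \cite{MZ}. As far as we know, all these asymptotic results keep $p$ fixed.

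Our aim is to remove that restriction. We determine where the genus expansion is valid (Theorem~\ref{genus} and Corollary~\ref{sharp}), and we find an expansion that holds however large $p$ is (Theorem~\ref{uniform}). The latter is proved by a discrete form of the Liouville--Green method \cite{Ol}. An approximate solution is compared with the exact one through a recurrence with positive coefficients. A related use of positivity, for maps of large genus, is made in \cite{EFLW}.

\section{Main results}

\subsection{Spectral moments}
For real $p>-1/2$, $p\ne0$, define
\begin{equation}\label{F}
F(z)=\frac{(-z;q)_\infty(qtz;q)_\infty(t;q^2)_\infty}{(-1;q)_\infty(qt;q)_\infty(tz^2;q^2)_\infty}=\sum_{n\ge0}P_nz^n,\qquad \Pi_N=\sum_{n<N}P_n .
\end{equation}
For integer $p$, the next identity is a probabilistic reading of the formula of \cite{MPS}.

\begin{prop}[\textbf{Spectral moments as a distribution function}]\label{prob}
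We have
\begin{equation}\label{mPi}
q^pm_{N,2p}=\frac{\Pi_N}{\sinh\tau}.
\end{equation}
If $p>0$, then $(P_n)$ is a probability distribution. If $p\geq1$ is an integer, it is the law of $\sum_{j=0}^{p-1}B_j+\sum_{j=p}^{2p}G_j$. Here the summands are independent, $B_j$ is Bernoulli with mean $q^j/(1+q^j)$, and $\mathbb P(G_j=k)=(1-q^j)q^{jk}$ for $k\geq0$. For real $p\ge1$,
\begin{equation}\label{tail}
\sum_{n\ge0}P_ne^{n\hbar/2}\le5e^{\hbar/2},\qquad 0\le 1-\Pi_N\le5q^{(N-1)/2}.
\end{equation}
\end{prop}

As $\hbar\to0$, the variable $\hbar G_j$ becomes exponential with rate $j$. By R\'enyi's representation \cite{Re}, the rescaled sum becomes the $(p+1)$-th smallest of $2p$ standard exponential variables. This explains the incomplete beta function in \eqref{BFO}.

\subsection{Genus expansion}
For an integer $p\ge1$ let
\begin{equation}\label{Psi}
\Psi(\hbar,\zeta)=\frac1{\sS(\hbar\zeta)}\prod_{l=0}^{p-1}\frac{\cosh(\hbar(l-\zeta)/2)}{\cosh(\hbar l/2)}\prod_{l=p}^{2p}\frac{\sS(\hbar l)}{\sS(\hbar(l-\zeta))},
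\end{equation}
and expand
\[
\frac{\Psi(\hbar,\zeta)}{\sS(2p\hbar)}=\sum_{g\ge0}Q_g(p,\zeta)\hbar^{2g}.
\]
Taking logarithms and summing powers of $l$ shows that $Q_g$ is a polynomial in $p$ and $\zeta$. We may therefore define, for real $p>-1/2$, $p\neq0$,
\begin{equation}\label{Mg}
\cM_{2p,g}=\frac{\lambda^{2g-1}}{p}\,Q_g(p,-\partial_\lambda)\,I(\lambda).
\end{equation}
The cases $Q_0=1$ and $Q_1=\frac{p-1}{12}\zeta^2+\frac p4\zeta-\frac{p^2}6$ give the two coefficients of \cite{BFO}.

\begin{thm}[\textbf{All genera, uniformly in the order}]\label{genus}
Let $N,p\ge1$ be integers and let $\lambda>0$.
\begin{itemize}
\item[(i)] The series $\sum_{g\ge0}\cM_{2p,g}N^{1-2g}$ converges if and only if $p\lambda<\pi N$, and then its sum is $q^pm_{N,2p}$. As $g\to\infty$,
\begin{equation}\label{largeg}
\cM_{2p,g}\sim(-1)^g\,\frac{2(1-e^{-2p\lambda})}{p\lambda}\Big(\frac{p\lambda}{\pi}\Big)^{2g}.
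\end{equation}
\item[(ii)] Put
\[
\varepsilon=\frac{\lambda^2p^2}{N^2}\Big(1+p\,(r(\lambda)-1)_+^2\Big).
\]
There is an absolute constant $C\geq1$ such that $|\cM_{2p,g}|N^{-2g}\le(C\varepsilon)^g\cM_{2p,0}$ for all $g$. If $C\varepsilon\le1/2$, then for every $G\ge0$,
\[
\Big|q^pm_{N,2p}-\sum_{g=0}^G\cM_{2p,g}N^{1-2g}\Big|\le2(C\varepsilon)^{G+1}N\cM_{2p,0}.
\]
\end{itemize}
\end{thm}

\begin{rem}[Continuum limit]
As $\lambda\to0$ we have $\varepsilon\to p^3/N^2$, which is the expansion parameter of the GUE. On the other hand $(r(\lambda)-1)_+$ vanishes for $\lambda\ge\log2$, and there $\varepsilon=\tau^2$.
\end{rem}

It was observed in \cite{BFO} that the formula for $\cM_{2p,0}$ continues to $p>-1/2$. For the full expansion, continuation in $p$ misses a second series.

\begin{thm}[\textbf{Moments of non-integer order}]\label{frac}
Fix $\lambda>0$ and a real $p>-1/2$, $p\ne0$. There are coefficients $\mathcal N_{2p,g}$, independent of $N$, such that for every $G\ge1$, as $N\to\infty$,
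\[
q^pm_{N,2p}=\sum_{g<G}\Big(\cM_{2p,g}N^{1-2g}+(-1)^N\mathcal N_{2p,g}N^{-2p-1-2g}\Big)+O(N^{1-2G}).
\]
The first of them is
\[
\mathcal N_{2p,0}=\frac{\Gamma(2p+1)\sin(\pi p)}{4^{p+1}\pi}\,\frac{\lambda^{2p+1}s^p}{(1-s)^{p+1}} .
\]
In particular, \eqref{BFO} holds for a non-integer $p$ if and only if $p>1$.
\end{thm}

\subsection{Moments of arbitrary order}
For $\mu,\tau>0$ define
\begin{equation}\label{uv}
\begin{gathered}
v(\mu)=\arsinh\Big(\frac{\sinh\tau}{e^\mu-1}\Big),\qquad u(\mu)=\tau-v(\mu),\\
J(\mu)=\int_{\log2}^\mu u(y)\,dy,\qquad a(\mu)=\frac{(u/2)\coth(u/2)}{\sqrt{\cosh v}} .
\end{gathered}
\end{equation}
The function $J$ is convex, with minimum $J(\log2)=0$. Lemma~\ref{WKB} constructs, by an explicit recursion, functions $c_1,c_2,\dots$ of $(\mu,\tau)$ alone. Set
\[
\varphi_K(\mu)=a(\mu)\exp\Big(-\frac{J(\mu)}\hbar+\sum_{k=1}^{K-1}\hbar^kc_k(\mu)\Big).
\]

\begin{thm}[\textbf{Uniform expansion of the spectral moments}]\label{uniform}
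For every integer $K\ge1$ there are constants $C_K,\hbar_K>0$ such that, for all $N\ge1$, all real $p\ge K$ and all $0<\hbar\le\hbar_K$,
\[
\bigg|\,q^pm_{N,2p}-\frac1{\sinh\tau}\,\frac{\int_\hbar^\lambda\varphi_K(\mu)\,d\mu}{\int_\hbar^\infty\varphi_K(\mu)\,d\mu}\bigg|\le\frac{C_K}{N^K}\;q^pm_{N,2p}.
\]
\end{thm}

For $K=1$ the integrand is simply $ae^{-J/\hbar}$, and every real $p\geq 1$ is allowed. When $p$ is fixed and $\hbar\to0$, this integrand tends to $(4e^{-\mu}(1-e^{-\mu}))^p$. The quotient of integrals is thus a deformation of \eqref{beta}.

\begin{rem}[The remaining parameters]
If $\hbar>\hbar_K$ or $\lambda>\sqrt N$, then \eqref{tail} gives $\Pi_N=1+O(N^{-K})$ for all $p\geq1$. If $p<K$ is an integer and $\lambda\le\sqrt N$, then $\varepsilon=O(1/N)$ and Theorem~\ref{genus} applies. Hence the even moments are determined up to a relative error $O(N^{-K})$, for any $K$, uniformly over all integers $p\ge1$ and all $q\in(0,1)$. For non-integer $p<K$ we have that precision only at fixed $p$ and $\lambda$, by Theorem~\ref{frac}.
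\end{rem}

Let $\Phi$ denote the standard normal distribution function.

\begin{cor}[\textbf{Explicit asymptotics}]\label{explicit}
Let $N\to\infty$ and $p\to\infty$, at arbitrary relative rates.
\begin{itemize}
\item[(i)] Uniformly for $\lambda$ in compact subsets of $(0,\infty)$,
\[
\Pi_N=\Phi\Big((\lambda-\log2)\sqrt{2\hbar^{-1}\tanh\tau}\Big)+o(1).
\]
\item[(ii)] For fixed $\lambda<\log2$, with $v=v(\lambda)$,
\[
q^pm_{N,2p}\sim\frac12\sqrt{\frac{\hbar}{\pi\sinh\tau\cosh v}}\;\coth\Big(\frac{v-\tau}2\Big)\,e^{-J(\lambda)/\hbar}.
\]
\end{itemize}
\end{cor}

The next result shows that the range of $p$ in Theorem~\ref{genus}(ii) is optimal.

\begin{cor}[\textbf{Sharp range of the genus expansion}]\label{sharp}
Fix $\lambda>0$, let $p=p_N\ge1$ be integers, and put $R_N=q^pm_{N,2p}/(N\cM_{2p,0})$.
\begin{itemize}
\item[(i)] If $\lambda<\log2$ and $p/N^{2/3}\to x\in[0,\infty]$, then
\[
R_N\to\exp\big(\lambda^2(r(\lambda)-1)^2x^3/12\big).
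\]
\item[(ii)] If $\lambda\ge\log2$, then $R_N\sim\tau/\sinh\tau$.
\end{itemize}
Thus $R_N\to1$ if and only if $p=o(N^{2/3})$ in case \textup{(i)}, and if and only if $p=o(N)$ in case \textup{(ii)}.
\end{cor}

Moments of order $p\asymp N$ resolve individual lattice sites. They therefore describe the transition at $\lambda=\log2$ without smoothing. Let $h_k$ be the orthonormal Hermite functions for the weight $e^{-x^2}$.

\begin{cor}[\textbf{Density at the transition}]\label{critical}
If $N\to\infty$ and $(\lambda-\log2)/\sqrt\hbar\to\sigma\in\mathbb R$ with $\lambda\to\log 2$, then for every $k\geq0$,
\[
\varrho_N(k)\to\int_{-\infty}^\sigma h_k(x)^2\,dx .
\]
\end{cor}

The limit is the density of the discrete Hermite ensemble of Borodin and Olshanski \cite{BO}.

\section{Generating function of the spectral moments}

\subsection{Proof of Proposition~\ref{prob}}
Let $p\geq1$ be an integer. Applying the two $q$-binomial theorems to \eqref{alt} gives the formula of \cite{MPS},
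\[
\sum_{n\geq0}\mathfrak m_{2p,n}z^n=(q;q^2)_p\frac{(z^2;q^2)_p}{(z;q)_{2p+1}}
=\frac{(q;q^2)_\infty(-z;q)_\infty(qtz;q)_\infty}{(qt;q^2)_\infty(tz^2;q^2)_\infty}.
\]
By \eqref{moments}, $\mathfrak m_{2p,n}$ is a power series in $t$ that converges for $|t|<1/q$. The coefficient of $z^n$ in the last expression is holomorphic in the same disc. The two agree at the points $t=q^2,q^4,\dots$, and hence for all real $p>-1/2$.

Since $(q;q^2)_\infty(-q;q)_\infty=1$, the last expression equals $2F(z)/(1-t)$. So $P_n=\frac12(1-t)\mathfrak m_{2p,n}$, which gives \eqref{mPi}. If $p>0$, then $P_n>0$, $F$ is holomorphic for $|z|<q^{-p}$, and $F(1)=1$. For integer $p$,
\begin{equation}\label{Fint}
F(z)=\prod_{l=0}^{p-1}\frac{1+zq^l}{1+q^l}\prod_{l=p}^{2p}\frac{1-q^l}{1-zq^l},
\end{equation}
which identifies the law. For all $p$, \eqref{F} gives
\begin{equation}\label{fe}
F(z)=\frac{(1+z)(1-qtz)}{1-tz^2}F(qz).
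\end{equation}
Take $p\geq1$ and $z=q^{-1/2}$. We have $F(q^{1/2})\le1$ and $(1-q^{2p+1/2})/(1-q^{2p-1})\le5/2$, so $F(q^{-1/2})\le5q^{-1/2}$. Markov's inequality completes the proof of \eqref{tail}. \qed

\subsection{Recurrence and residues}
Comparing coefficients in \eqref{fe} gives, for $n\ge0$,
\begin{equation}\label{rec}
P_{n+1}=\alpha_nP_n+\beta_nP_{n-1},\qquad
\alpha_n=\frac{(1-qt)q^n}{1-q^{n+1}},\quad\beta_n=\frac{t(1-q^n)}{1-q^{n+1}} .
\end{equation}

Next, $\Pi_N$ is the coefficient of $z^{N-1}$ in $F(z)/(1-z)$. The poles of $F$ are simple and lie among the points $\pm q^{-j}$, where $j=p+m$ and $m=0,1,\dots$. The rational factor in \eqref{fe} tends to $q<1$ at infinity, so $F$ is uniformly bounded on the circles $|z|=q^{-j-1/2}$ for large $j$. The residue theorem gives
\begin{equation}\label{res}
\Pi_N=1-\sum_{j}\Big(\frac{C_j^+}{1-q^j}+(-1)^N\frac{C_j^-}{1+q^j}\Big)s^j,\qquad
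C_j^\pm=\lim_{z\to\pm q^{-j}}(1\mp zq^j)F(z).
\end{equation}
Similarly, with $(x)_m$ the rising factorial,
\begin{equation}\label{gamma}
I(\lambda)=1+\sum_j\gamma_js^j,\qquad
\gamma_j=-\frac{\Gamma(2p+1)}{\Gamma(p)\Gamma(p+1)}\frac{(-p)_m}{m!\,j}.
\end{equation}
This follows from the binomial theorem for $p>0$, and by analytic continuation for $p<0$.

\section{Genus expansion}

\subsection{Proof of Theorem~\ref{genus}}
Here $p$ is a positive integer, and $C,c>0$ denote absolute constants. Only the terms $C_j^+$ with $p\le j\le2p$ survive in \eqref{res}. For these, $\gamma_j=-\prod_{l\ne j}l/(l-j)$, the product being over $p\le l\le2p$. From \eqref{Fint},
\begin{equation}\label{coef}
\begin{split}
-\frac{C_j^+}{1-q^j}&=-\prod_{l=0}^{p-1}\frac{\cosh(\hbar(l-j)/2)}{\cosh(\hbar l/2)}\prod_{l\ne j}\frac{\sinh(\hbar l/2)}{\sinh(\hbar(l-j)/2)}=\gamma_j\Psi(\hbar,j)\\
&=(-1)^{j-p+1}\frac{\sinh(p\hbar)}{2\sinh(j\hbar/2)}\binom{2p}{j}_{\!\hbar}\binom jp_{\!2\hbar}.
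\end{split}
\end{equation}
The last form uses $\sinh 2x=2\sinh x\cosh x$ and the symmetric Gaussian binomial coefficient
\[
\binom nk_{\!\hbar}=\prod_{l=1}^k\frac{\sinh((n-k+l)\hbar/2)}{\sinh(l\hbar/2)},
\]
which is an entire function of $\hbar$. Treating $\hbar$ and $\lambda$ as independent, define
\[
\Pi(\hbar,\lambda)=1+\sum_{j=p}^{2p}\gamma_j\Psi(\hbar,j)e^{-j\lambda}.
\]
Then $\Pi_N=\Pi(\lambda/N,\lambda)$. By \eqref{Mg} and \eqref{gamma}, for small $\hbar$,
\begin{equation}\label{Laurent}
\frac{\Pi(\hbar,\lambda)}{\sinh p\hbar}=\sum_{g\ge0}\cM_{2p,g}\Big(\frac\hbar\lambda\Big)^{2g-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{genus}(i)}]
By \eqref{coef}, the terms with $j<2p$ contribute no poles to the left side of \eqref{Laurent} in $0<|\hbar|<2\pi/(2p-1)$. At $\hbar=\pm i\pi/p$ we have $\binom{2p}p_{2\hbar}=2(-1)^p$, so that $\gamma_{2p}\Psi(\hbar,2p)=-1$. Therefore
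\[
\frac{\Pi(\hbar,\lambda)}{\sinh p\hbar}-\frac{1-s^{2p}}{\sinh p\hbar}
\]
is holomorphic in that punctured disc, whose radius exceeds $\pi/p$. The coefficient of $x^{2g-1}$ in $1/\sinh x$ is asymptotic to $2(-1)^g\pi^{-2g}$. This proves \eqref{largeg}. It also shows that \eqref{Laurent} holds for $0<|\hbar|<\pi/p$, and that its terms do not tend to zero when $|\hbar|\ge\pi/p$.
\end{proof}

For part (ii) we bound $\Pi(\hbar,\lambda)$ for complex $\hbar$.

\begin{lem}\label{Psibound}
If $|\hbar|(|\zeta|+2p+1)\le1$, then $|\Psi(\hbar,\zeta)|\le\exp\big(Cp|\hbar|^2(1+|\zeta|^2)\big)$.
\end{lem}

\begin{proof}
The functions $\log\sS(x)$ and $\log\cosh(x/2)$ are even and holomorphic for $|x|<\pi$. Hence $|\partial_\zeta^2\log\Psi|\le Cp|\hbar|^2$ on the disc of radius $\max(1,|\zeta|)$ about the origin. We have $\Psi(\hbar,0)=1$. At $\zeta=-1$ the products telescope, giving
\[
\log\Psi(\hbar,-1)=\log\frac{\sS(2p\hbar)}{\sS(\hbar)\sS((2p+1)\hbar)}=O(p|\hbar|^2).
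\]
Together these imply $\partial_\zeta\log\Psi(\hbar,0)=O(p|\hbar|^2)$. Taylor's formula finishes the proof.
\end{proof}

\begin{lem}\label{Pibound}
Write $r=r(\lambda)$ and $Y=\sqrt p+p(r-1)_+$. Then $|\Pi(\hbar,\lambda)|\le CI(\lambda)$ for all complex $\hbar$ with $|\hbar|\le c/(\sqrt p\,Y)$.
\end{lem}

\begin{proof}
Let $b(\zeta)=\prod_{l=p}^{2p}l/(l-\zeta)$. Take $\zeta_0=-Y$ if $\lambda\le\log2$, and $\zeta_0=\sqrt p/2$ otherwise. Consider the circle $\zeta=3p/2-Re^{i\theta}$ with $R=3p/2-\zeta_0$. It encloses $p,\dots,2p$, and it encloses $0$ only in the first case. Inside it $|\zeta|\le4\sqrt p\,Y$, so Lemma~\ref{Psibound} applies if $c$ is small. By the residue theorem,
\[
\mathcal I=\frac1{2\pi i}\oint e^{-\lambda\zeta}b(\zeta)\Psi(\hbar,\zeta)\frac{d\zeta}\zeta
\]
equals $\Pi(\hbar,\lambda)$ in the first case and $\Pi(\hbar,\lambda)-1$ in the second.

On the circle we have $|\zeta|\ge|\zeta_0|$. Pairing the factors with $l=3p/2\pm d$ and using $|R^2e^{2i\theta}-d^2|\ge R^2-d^2$ gives $|b(\zeta)|\le b(\zeta_0)$. Next,
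\[
|e^{-\lambda\zeta}|=e^{-\lambda\zeta_0}e^{-\lambda R(1-\cos\theta)},\qquad\lambda R\ge p/2 .
\]
In the first case the last inequality follows from $R\ge p(r+\frac12)$ and $\lambda(r+\frac12)\ge1$. In the second it follows from $R\ge p$. Finally $|\zeta|^2\le2Y^2+4R^2(1-\cos\theta)$, so for small $c$ Lemma~\ref{Psibound} gives $|\Psi|\le Ce^{p(1-\cos\theta)/4}$. Integrating over $\theta$,
\begin{equation}\label{circle}
|\mathcal I|\le\frac{CR}{|\zeta_0|\sqrt p}\,b(\zeta_0)e^{-\lambda\zeta_0}.
\end{equation}

Suppose that $\lambda>\log2$. Then
\[
\log b(\zeta_0)\le\sum_{l=p}^{2p}\Big(\frac{\zeta_0}l+\frac{\zeta_0^2}{l^2}\Big)\le\zeta_0\log2+1,
\]
so $|\mathcal I|\le C$. As $I(\lambda)\ge I_{1/2}(p+1,p)\ge1/4$, the lemma follows in this case.

Suppose that $\lambda\le\log2$, so that $r\ge1$ and $R\le\frac52pr$. The function $f(\zeta)=\log b(\zeta)-\lambda\zeta$ is convex for $\zeta<p$, and
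\[
-f'(\zeta_0)\le\log\frac{pr+p}{pr}-\log\frac{pr+p+\sqrt p}{pr+\sqrt p}\le\frac1{\sqrt p}.
\]
Hence $f(\zeta_0)\le f(p-pr)+1$. By Stirling's formula and $s=r/(1+r)$,
\[
e^{f(p-pr)}=\frac{(2p)!}{(p-1)!}\frac{\Gamma(pr)}{\Gamma(pr+p+1)}s^{p-pr}\le\frac{CD(\lambda)}{r\sqrt p}.
\]
Thus \eqref{circle} gives $|\mathcal I|\le CD(\lambda)/Y$.

It remains to bound $I(\lambda)$ from below. We have $Y\ge r\sqrt p$ and $\lambda\ge2/(3r)\ge2/(3Y)$. For $\lambda-1/(3Y)\le\mu\le\lambda$ it follows that $r(\mu)\le3r$ and $|r'(\mu)|\le12r^2$. On this interval, therefore,
\[
(\log D)'(\mu)=p(r(\mu)-1)\le Y+4pr^2/Y\le5Y .
\]
Integrating $D$ over the interval gives $I(\lambda)\ge cD(\lambda)/Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{genus}(ii)}]
The function $1/\sS(2p\hbar)$ is bounded on the disc of Lemma~\ref{Pibound}. Cauchy's inequality and \eqref{Laurent} give
\[
|\cM_{2p,g}|\le(C\lambda^2pY^2)^g\cM_{2p,0}\qquad(g\geq1).
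\]
Since $\lambda^2pY^2/N^2\le2\varepsilon$, this is the first claim. If $C\varepsilon\le1/2$, then $p\lambda<\pi N$. The second claim follows from part (i) by summing a geometric series.
\end{proof}

\subsection{Proof of Theorem~\ref{frac}}
Constants may now depend on $p$ and $\lambda$. By \eqref{fe}, for $j=p+m$ with $m\ge1$,
\[
\frac{C_j^\pm}{C_{j-1}^\pm}=\frac{(1\pm q^{-p-m})(1\mp q^{p+1-m})}{1-q^{-2m}} .
\]
Iterating, we obtain
\begin{equation}\label{Cj}
\frac{C_j^+}{1-q^j}=\frac{q^{-p/2}C_p^+}{\hbar}\frac{(-p)_m}{m!\,j}H_m^+,\qquad
\frac{C_j^-}{1+q^j}=\frac{q^{-p/2}C_p^-}2\frac{(p+1)_m}{m!}H_m^-,
\end{equation}
where
\begin{align*}
H_m^+&=\frac1{\sS(\hbar j)}\prod_{l=1}^m\frac{\cosh(\hbar(l+p)/2)\,\sS(\hbar(l-p-1))}{\sS(2\hbar l)},\\
H_m^-&=\frac1{\cosh(\hbar j/2)}\prod_{l=1}^m\frac{\sS(\hbar(l+p))\cosh(\hbar(l-p-1)/2)}{\sS(2\hbar l)}.
\end{align*}
These are even functions of $\hbar$, equal to $1$ at $\hbar=0$. Each derivative of $\log\sS$ and of $\log\cosh$ is bounded on $\mathbb R$, and $\sS(2x)=\sS(x)\cosh(x/2)$. Consequently, for real $\hbar$ and $k\geq1$,
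\[
|\log H_m^\pm|\le C(m+1)|\hbar|,\qquad|\partial_\hbar^k\log H_m^\pm|\le C_k(m+1)^{k+1}.
\]
As $s<1$, the sums over $m$ in \eqref{res}, without the prefactors $q^{-p/2}C_p^+/\hbar$ and $q^{-p/2}C_p^-$, are smooth even functions of $\hbar$ near $0$. They may be expanded term by term.

The prefactors are given by
\[
C_p^\pm=\frac{(\mp q^{-p};q)_\infty(\pm q^{p+1};q)_\infty(q^p;q)_\infty(-q^p;q)_\infty}{(q;q)_\infty(-1;q)_\infty^2(q^{2p+1};q)_\infty}.
\]
For fixed real $x\notin\{0,-1,\dots\}$ there is the complete asymptotic expansion \cite{Mc}
\[
(q^x;q)_\infty\sim\frac{\sqrt{2\pi}}{\Gamma(x)}\hbar^{\frac12-x}\exp\Big(-\frac{\pi^2}{6\hbar}+\frac{B_2(x)}4\hbar-\sum_{k\ge1}\frac{B_{2k}B_{2k+1}(x)}{2k(2k+1)!}\hbar^{2k}\Big),
\]
in terms of Bernoulli numbers and polynomials. Dividing the expansions for $q^2$ and $q$ gives
\[
(-q^x;q)_\infty\sim2^{\frac12-x}\exp\Big(\frac{\pi^2}{12\hbar}+\frac{B_2(x)}4\hbar+\text{even powers of }\hbar\Big),
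\]
which extends to all real $x$ by shifting $x$. In $C_p^\pm$ the terms in $1/\hbar$ cancel. The linear terms add up to $-p\hbar/2$ and cancel against $q^{-p/2}$. Hence
\[
q^{-p/2}C_p^+=\frac{\Gamma(2p+1)}{\Gamma(p)\Gamma(p+1)}\,\hbar\,E^+,\qquad
q^{-p/2}C_p^-=\frac{\Gamma(2p+1)}{\Gamma(p)\Gamma(-p)}\,\frac{\hbar^{2p+2}}{2^{2p+1}}\,E^-.
\]
Here $E^\pm$ have asymptotic expansions in $\hbar^2$ with constant term $1$ and coefficients polynomial in $p$. For integer $p$ the second expression is zero.

Insert this in \eqref{res} and divide by $\sinh p\hbar$. This gives an expansion of the stated form. The value of $\mathcal N_{2p,0}$ follows from $\sum_m(p+1)_ms^m/m!=(1-s)^{-p-1}$ and $\Gamma(p)\Gamma(-p)=-\pi/(p\sin\pi p)$.

The non-alternating part of $\Pi_N$ is $1+\sum_j\gamma_jE^+H_m^+s^j$. The coefficient of $\hbar^{2g}$ in $E^+H_m^+/\sS(2p\hbar)$ is a polynomial in $(p,m)$. By \eqref{coef} it equals $Q_g(p,p+m)$ for all integers $p\ge1$ and $0\le m\le p$, and so it does identically. In view of \eqref{gamma}, the coefficients of the first series are those of \eqref{Mg}. \qed

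\section{Moments of arbitrary order}

In Sections~\ref{sec:WKB} and \ref{sec:unif}, constants depend only on $K$, and $f\asymp g$ means $cg\le f\le Cg$. We assume $p\ge K$ and $\hbar\le1/25$. Primes denote derivatives in $\mu$ at fixed $\tau$.

\subsection{An approximate solution of the recurrence}\label{sec:WKB}
Put $A=1-e^{-\mu}$, $r=r(\mu)$ and $T=\tanh v$. Let $\cS^k$ be the set of smooth functions of $(\mu,\tau)\in(0,\infty)^2$ such that $|\partial_\mu^mf|\le C_mA^{-k-m}$ for all $m\ge0$, uniformly in $\tau$. Then $\cS^j\cS^k\subset\cS^{j+k}$, and both $\cS^k$ and $\partial_\mu\cS^k$ lie in $\cS^{k+1}$. Direct computation gives
\begin{equation}\label{derivs}
\frac1A=1+r,\qquad r'=-\frac rA,\qquad u'=\frac TA,\qquad T'=-\frac{T(1-T^2)}A,
\end{equation}
and
\begin{equation}\label{between}
\min(1,r)\le T\coth\tau=\frac{r\cosh\tau}{\cosh v}\le\max(1,r).
\end{equation}
It follows that $T\in\cS^0$ and that $r$, $u'$ and $T\coth\tau$ belong to $\cS^1$.

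Let $\mu_n=(n+\frac12)\hbar$ and $\delta_n=\hbar/A(\mu_n)$, so that $\delta_n\le\hbar+1/n$. Define
\[
W_0=0,\qquad W_n=\int_{n\hbar}^{(n+1)\hbar}\varphi_K(\mu)\,d\mu\quad(n\ge1).
\]

\begin{lem}\label{WKB}
There are functions $c_k$, $k\ge1$, independent of $K$, with $c_k'\in\cS^{k+1}$ and $c_k(\log2)=0$, such that the following hold for $n\ge2$. With $u=u(\mu_n)$ and $\nu\in\{0,\pm1\}$,
\begin{gather}
W_{n+\nu}=\hbar\,\varphi_K(\mu_n)\,\sS(u)\,e^{-\nu u+O(\delta_n)},\label{Wsize}\\
W_{n+1}=e^{\eta_n}(\alpha_nW_n+\beta_nW_{n-1}),\qquad|\eta_n|\le C\delta_n^{K+1}.\label{Wrec}
\end{gather}
\end{lem}

\begin{proof}
Put $c_0=\log a$, $\mu=\mu_n$ and $\delta=\delta_n$. Let $\langle\cdot\rangle$ be the average over $y\in[-\frac12,\frac12]$ with density $e^{-uy}/\sS(u)$. Each derivative in $u$ of a moment $\langle y^m\rangle$ is a joint cumulant of bounded variables, so $\langle y^m\rangle\in\cS^0$. Since $\langle y\rangle=-\partial_u\log\sS(u)$ and $a=\cosh(u/2)/(\sS(u)\sqrt{\cosh v})$, we have
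\begin{equation}\label{c0}
c_0'=u'\big(\tfrac12\tanh(u/2)+\langle y\rangle+\tfrac12T\big)\in\cS^1 .
\end{equation}

For any choice of the $c_k$ with $c_k'\in\cS^{k+1}$, write $\varphi_K(\mu+\hbar y)=\varphi_K(\mu)e^{-uy+\chi(y)}$. For $|y|\le3/2$ we have $A(\mu+\hbar y)\asymp A(\mu)$. Taylor's formula therefore gives
\[
\chi(y)=\sum_{k=1}^K\hbar^k\Big(-\frac{u^{(k)}y^{k+1}}{(k+1)!}+\sum_{m=1}^k\frac{c_{k-m}^{(m)}y^m}{m!}\Big)+O(\delta^{K+1}).
\]
The $k$-th bracket is a polynomial in $y$ with coefficients in $\cS^k$. In particular $\chi=O(\delta)$. Now \eqref{Wsize} follows from
\[
W_{n+\nu}=\hbar\,\varphi_K(\mu)\,\sS(u)\,e^{-\nu u}\langle e^{\chi(y+\nu)}\rangle .
\]

Multiply $W_{n+1}-\alpha_nW_n-\beta_nW_{n-1}$ by $e^\tau(1-q^{n+1})$ and divide by $\hbar\varphi_K(\mu)\sS(u)A\cosh v$. Using $r\sinh\tau=\sinh v$, the result is
\begin{equation}\label{E}
\begin{split}
\cE={}&(1+T)\big(1+r(1-e^{-\hbar/2})\big)\langle e^{\chi(y+1)}\rangle\\
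&-2\big(T\cosh\tfrac\hbar2+T\coth\tau\sinh\tfrac\hbar2\big)\langle e^{\chi(y)}\rangle\\
&-(1-T)\big(1+r(1-e^{\hbar/2})\big)\langle e^{\chi(y-1)}\rangle .
\end{split}
\end{equation}
Expanding in $\hbar$ gives $\cE=\sum_{k=1}^K\hbar^k\cE_k+O(\delta^{K+1})$ with $\cE_k\in\cS^k$. The constant term $(1+T)-2T-(1-T)$ vanishes. The first coefficient is
\[
\cE_1=2c_0'+r-T\coth\tau-u'\big(2\langle y\rangle+T\big).
\]
It is zero by \eqref{derivs}, \eqref{c0} and the identity
\[
(1+r)\tanh\frac u2=\frac{\cosh\tau-\cosh v}{\sinh\tau}=\coth\tau-\frac rT .
\]

For $k\ge2$, the function $c_{k-1}$ enters $\cE_k$ only through the term
\[
c_{k-1}'\big\langle(1+T)(y+1)-2Ty-(1-T)(y-1)\big\rangle=2c_{k-1}' .
\]
The rest of $\cE_k$ is an element of $\cS^k$ determined by $c_0,\dots,c_{k-2}$. We define $c_{k-1}$ by $\cE_k=0$ and $c_{k-1}(\log2)=0$. Then $c_{k-1}'\in\cS^k$, and $\cE=O(\delta^{K+1})$.

The first line of \eqref{E} is $\asymp1$. So is the sum of the two subtracted terms, by \eqref{between} and the boundedness of $\delta$. This proves \eqref{Wrec}.
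\end{proof}

\subsection{Proof of Theorem~\ref{uniform}}\label{sec:unif}
Let $L=\lfloor1/(5\hbar)\rfloor$. Then $\delta_n\le2/n$ for $n\le L$, and $\delta_n\le C\hbar$ for $n\ge L$.

\begin{lem}\label{compare}
If $\hbar\le\hbar_K$ with $\hbar_K$ small enough, there is a number $\xi>0$ such that
\begin{equation}\label{PW}
|P_n-\xi W_n|\le CP_n\big((n+1)^{-K}+\hbar^Ke^{n\hbar/4}\big)\qquad(n\ge0).
\end{equation}
Moreover,
\begin{equation}\label{growth}
P_n(n+1)^{-K}\le CP_m(m+1)^{-K}\qquad(0\le n\le m\le L).
\end{equation}
\end{lem}

\begin{proof}
Put $\xi_n=P_n/W_n$ for $n\ge1$, and $\xi=\xi_L$. By \eqref{rec} and \eqref{Wrec}, for $n\ge2$,
\begin{equation}\label{convex}
e^{\eta_n}\xi_{n+1}=(1-\theta_n)\xi_n+\theta_n\xi_{n-1},\qquad
\theta_n=\frac{\beta_nW_{n-1}}{\alpha_nW_n+\beta_nW_{n-1}}\in(0,1).
\end{equation}
Induction on $m$ gives
\begin{equation}\label{sandwich}
\Big|\log\frac{\xi_m}{\xi_n}\Big|\le\Big|\log\frac{\xi_n}{\xi_{n-1}}\Big|+\sum_{l=n}^{m-1}|\eta_l|\qquad(m\ge n\ge2).
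\end{equation}

We start with the initial values. We have $P_1/P_0=\alpha_0\ge1$ and
\[
P_2/P_1=\alpha_1+\beta_1/\alpha_0\asymp\alpha_0\asymp(1-t)/\hbar .
\]
By \eqref{Wsize}, at $\mu=\mu_2$,
\[
W_2/W_1\asymp e^{v-\tau}\asymp e^{-\tau}(1+r\sinh\tau)\asymp(1-t)/\hbar .
\]
So $\xi_2\asymp\xi_1$, and \eqref{sandwich} shows that $\xi_n\asymp\xi$ for $1\le n\le L$.

Next we show that the initial error is damped. Let $2\le n\le L$. Then $e^{-\mu_n}\ge4/5$, and
\[
\frac{\alpha_n}{\beta_n}=\frac{2\sinh(\tau+\hbar/2)\,e^{\tau-\mu_n}}{1-q^n}\ge\frac{4(2p+1)}{5n}e^\tau,\qquad
\frac{W_n}{W_{n-1}}\ge e^{-\tau-C/n}.
\]
Since $\frac45(2p+1)\ge\frac65(K+1)$, there is $n_0=n_0(K)$ such that $\theta_n\le n/(n+K+1)$ for $n_0\le n\le L$. Put $d_n=|\xi_n-\xi_{n-1}|/\xi$. By \eqref{convex},
\[
d_{n+1}\le\frac n{n+K+1}\,d_n+Cn^{-K-1}\qquad(n_0\le n<L).
\]
Thus $n(n+1)\cdots(n+K)\,d_n$ increases by at most $C$ at each step, and $d_n\le Cn^{-K}$ for $2\le n\le L$. Returning to \eqref{sandwich}, we find
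\[
|\log(\xi_n/\xi)|\le\begin{cases}Cn^{-K},&1\le n\le L,\\ C\hbar^K(1+n\hbar),&n\ge L.\end{cases}
\]
Choosing $\hbar_K$ so that $C\hbar_K^K\le1/8$ gives \eqref{PW}. The case $n=0$ is trivial.

We turn to \eqref{growth}. For $\hbar\le\mu\le\log2$ we have $v\ge\tau$, so
\[
a\,\sS(u)=\frac{\cosh(u/2)}{\sqrt{\cosh v}}\asymp e^{-\tau/2}.
\]
In the same range $\hbar^k|c_k|\le C$ for $k\ge1$. Hence $P_n\asymp\xi\hbar e^{-\tau/2}e^{-J(\mu_n)/\hbar}$ for $2\le n\le L$.

By \eqref{between}, $\partial_\tau v=T\coth\tau\ge1$ in this range. As $\tau\ge K\hbar$ and $1/\mu-1/2\le r\le1/\mu$, it follows that
\[
-\frac u\hbar\ge\frac{\arsinh(rK\hbar)}\hbar-K\ge\frac K\mu-C-\frac{C\hbar^2}{\mu^3}.
\]
Integrating from $\mu_n$ to $\mu_m$ gives $P_m/P_n\ge c\,(\mu_m/\mu_n)^K$. This is \eqref{growth} for $n\ge2$. The cases $n=0,1$ follow from $P_0\le P_1\le CP_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{uniform}}]
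Allow $N=\infty$ for the moment, with $\Pi_\infty=1$, and let $h=\lfloor\min(N,L)/2\rfloor$. For $n<h$, apply \eqref{growth} with $m=n+h$. This gives
\[
\sum_{n<N}\frac{P_n}{(n+1)^K}\le C\sum_{h\le n<N}\frac{P_n}{(n+1)^K}\le C(N^{-K}+\hbar^K)\,\Pi_N .
\]
Summing \eqref{PW}, we obtain
\begin{equation}\label{summed}
\Big|\Pi_N-\xi\int_\hbar^{N\hbar}\varphi_K\Big|\le C(N^{-K}+\hbar^K)\,\Pi_N+C\hbar^K\sum_{n<N}P_ne^{n\hbar/4}.
\end{equation}
With $N=\infty$ and \eqref{tail}, this yields
\begin{equation}\label{norm}
\xi\int_\hbar^\infty\varphi_K=1+O(\hbar^K).
\end{equation}
After decreasing $\hbar_K$, the right side is at least $1/2$.

If $\lambda\le6$, then $\hbar\le6/N$, and the right side of \eqref{summed} is at most $CN^{-K}\Pi_N$. Dividing by \eqref{norm} and using \eqref{mPi} proves the theorem in this case.

If $\lambda>6$, then \eqref{tail} gives $\Pi_N\ge1/2$ and $1-\Pi_N\le Ce^{-\lambda/2}$. Sum \eqref{PW} over $n\ge N$ and use \eqref{tail} again:
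\[
\Big|1-\Pi_N-\xi\int_\lambda^\infty\varphi_K\Big|\le C\big(N^{-K}+\hbar^Ke^{-\lambda/4}\big).
\]
Now $\hbar^Ke^{-\lambda/4}=N^{-K}\lambda^Ke^{-\lambda/4}\le CN^{-K}$. Dividing by \eqref{norm} gives
\[
\frac{\int_\lambda^\infty\varphi_K}{\int_\hbar^\infty\varphi_K}=1-\Pi_N+O(N^{-K}),
\]
which completes the proof.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\textup{\ref{explicit}}]
We use Theorem~\ref{uniform} with $K=1$. Write $J/\hbar=\kappa\widetilde J$, where $\kappa=\hbar^{-1}\tanh\tau$. Then $\kappa\asymp\min(p,1/\hbar)\to\infty$.

Laplace's method applies uniformly in $\tau$, for the following reasons. First, $\widetilde J''=(1+r)T\coth\tau$ lies in $\cS^2$ and equals $2$ at $\log2$. By \eqref{between}, it is bounded below on compact sets uniformly in $\tau$. By convexity, $\widetilde J$ then grows at least linearly at infinity. Second, $(\log a)'\in\cS^1$, so $a(\mu)/a(\log2)\le e^{C\mu}$ for $\mu\ge\log2$. For $\mu\le\log2$ this ratio is at most $\sqrt2(1+|u|/2)e^{-|u|/2}\le\sqrt2$.

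Consequently the normalised weight $\varphi_1$ is asymptotically Gaussian with mean $\log2$ and variance $1/(2\kappa)$. This proves (i). We also obtain, for fixed $\lambda<\log2$,
\[
\int_\hbar^\infty\varphi_1\sim a(\log2)\sqrt{\frac\pi\kappa}=\sqrt{\frac{\pi\hbar}{\sinh\tau}},\qquad
\int_\hbar^\lambda\varphi_1\sim\frac{\hbar\,a(\lambda)}{|u(\lambda)|}e^{-J(\lambda)/\hbar}.
\]
These two estimates give (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{sharp}}]
Bounded $p$ is covered by Theorem~\ref{genus}. Passing to subsequences, we may assume $p\to\infty$. By \eqref{mPi},
\[
R_N=\frac\tau{\sinh\tau}\,\frac{\Pi_N}{I(\lambda)}.
\]
If $\lambda\ge\log2$, then $\Pi_N$ and $I(\lambda)$ have the same limit, namely $1/2$ at $\lambda=\log2$ and $1$ otherwise. This proves (ii).

Let $\lambda<\log2$, and write $r=r(\lambda)$ and $v=v(\lambda)$. From \eqref{beta},
\[
I(\lambda)\sim\frac{(4s(1-s))^p}{(r-1)\sqrt{\pi p}}.
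\]
Also $\int_\lambda^{\log2}(r(\mu)-1)\,d\mu=-\log(4s(1-s))$. Corollary~\ref{explicit}(ii) now gives $R_N\sim Be^{\Delta/\hbar}$, where
\[
B=\frac{\tau(r-1)}2\coth\Big(\frac{v-\tau}2\Big)\sqrt{\frac\tau{\sinh\tau\cosh v}},\qquad
\Delta=\int_\lambda^{\log2}\big(\tau r(\mu)-v(\mu)\big)\,d\mu .
\]
As $\tau\to0$ we have $B\to1$ and
\[
\Delta=\frac{\tau^3}6\int_\lambda^{\log2}\big(r(\mu)^3-r(\mu)\big)\,d\mu+O(\tau^5)=\frac{(r-1)^2}{12}\tau^3+O(\tau^5).
\]
This proves (i) for finite $x$.

For $\mu<\log 2$, the integrand of $\Delta$ increases with $\tau$ by \eqref{between}, and it is at least $(r(\mu)-1)\tau-\log r(\mu)$. Hence $\Delta\ge c\min(\tau^3,\tau)$ for all $\tau$, while $B\ge ce^{-\tau}$, with $c=c(\lambda)>0$. So $R_N\to\infty$ when $x=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{critical}}]
Fix $t\in(0,1)$ and choose the real number $p$ so that $q^{2p}=t$. Then $\tanh\tau=(1-t)/(1+t)$. By \eqref{moments}, \eqref{mPi} and Corollary~\ref{explicit}(i),
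\[
\sum_{k\ge0}\varrho_N(k)t^k=\frac{\Pi_N}{1-t}\longrightarrow\frac1{1-t}\,\Phi\Big(\sigma\sqrt{\frac{2(1-t)}{1+t}}\Big).
\]
Mehler's formula reads
\[
\sum_{k\geq0}h_k(x)^2t^k=\frac1{\sqrt{\pi(1-t^2)}}\exp\Big(-\frac{1-t}{1+t}x^2\Big).
\]
So the limit above equals $\sum_kt^k\int_{-\infty}^\sigma h_k(x)^2\,dx$. Since $0\le\varrho_N(k)\le1$, convergence of the generating functions implies convergence of each coefficient.
\end{proof}

\end{document}
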